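\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\A{{\mathbb A}}
\def\J{{\mathcal J}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\renewcommand{\proofname}{{\bf Proof}}

\title[Vanishing discount without convexity or coercivity]
{The vanishing discount limit for polyhedral Hamilton--Jacobi equations without convexity or coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rescaled solutions $\la u_\la$ of a discounted Hamilton--Jacobi equation on a torus of any dimension converge uniformly, as $\la\to0$, whenever the Hamiltonian is a min--max of finitely many affine functions of the momentum with constant slopes. There is no convexity, coercivity or arithmetic assumption. The limit need not be constant, and we represent it by two dual formulae which extend the definition of the critical value. It follows that differential games with finitely many constant velocities and periodic or almost periodic payoffs have a limit value, and a uniform value under the Isaacs condition. We also prove convergence in the related singular perturbation and homogenization problems, without ergodicity. The main tool is a comparison principle for sequences of sub and supersolutions whose gradients diverge at unrelated rates.
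\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the discounted equation
\begin{equation}\label{HJ}\tag{{\bf HJ$_\la$}}
\la\,u+H(x,Du)=0\qquad\hbox{in $\T^n=\R^n/\Z^n$},
\end{equation}
for Hamiltonians that are neither convex nor coercive in the momentum. The model case, which we call {\it polyhedral}, is
\begin{equation}\label{model}
H(x,p)=-\min_{j\in\mathbf J}\,\max_{i\in\mathbf I}\,\{f_{ij}\cdot p+\ell_{ij}(x)\},
\end{equation}
with $\mathbf I$, $\mathbf J$ finite sets, $f_{ij}\in\R^n$ and $\ell_{ij}$ continuous. The solution $u_\la$ is then the value of a zero--sum differential game with finitely many actions. We prove that $\la u_\la$ converges uniformly as $\la\to0$, and we identify the limit. The dimension and the vectors $f_{ij}$ are arbitrary.

For coercive Hamiltonians $-\la u_\la$ tends to a constant, the critical value, by the theorem of Lions, Papanicolaou and Varadhan \cite{LPV}. The finer asymptotic theory starts from this fact. The next term in the expansion of $u_\la$ has a limit for convex Hamiltonians \cite{DFIZ}, but not in general \cite{Ziliotto}. Pozza and Siconolfi \cite{PS}, whose paper prompted the present one, solve the discounted problem on networks without convexity by reducing it to a finite graph, and study its limit for quasiconvex Hamiltonians. They too assume coercivity.

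If coercivity is dropped, then in general neither player controls the state, and already the leading term of $u_\la$ is in question. Its existence is the limit value problem for differential games. For a single player, Quincampoix and Renault \cite{QR} solve it for nonexpansive dynamics, which covers the convex case of \eqref{model}; see also \cite{AL}. For two players, most results give conditions under which the limit exists and is constant \cite{AB}, \cite{Bardi}, \cite{Barles}, \cite{Hochart}. Cannarsa and Quincampoix \cite{CQ} allow nonconstant limits for Hamiltonians radially nondecreasing in $p$, in which case $\la u_\la$ is monotone in $\la$. The work closest to ours is that of Cardaliaguet \cite{Card}. He proves that the limit exists, also in resonant cases, for a class of noncoercive nonconvex Hamiltonians $H_0(p)-\ell(x)$ on the two--dimensional torus. We know of no comparable published result in higher dimension.

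We obtain more than convergence. Define the {\it critical function} $c(x)$ as the infimum of the levels $a$ for which $H=a$ has a subsolution finite at $x$, the value $-\infty$ being allowed elsewhere. We show that $c(x)$ is also the supremum of the levels admitting a supersolution finite at $x$, see Theorem \ref{duality}. Both $-\la u_\la$ and the long time averages $-u(\cdot,t)/t$ converge to $c$, see Theorem \ref{limit}. Under the Isaacs condition, each player has a single strategy which is nearly optimal for all large horizons, see Theorem \ref{uniform}. The same method gives convergence in singular perturbation and homogenization problems with no ergodicity assumption, see Theorem \ref{singular} and Corollary \ref{homog}.

These statements should be compared with Kohlberg's theorem \cite{Kohlberg} on piecewise linear nonexpansive maps, which deals with finitely many states, and with Venel's results \cite{Venel} on games with commuting transitions. With infinitely many actions, even games with finitely many states can fail to have a limit value \cite{Vigeral}.

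The difficulty is to compare $u_\la$ with $u_\mu$ when $\mu\ll\la$. Their gradients have different orders of magnitude, so doubling the variables does not produce a common gradient. We show that the two families of gradients nevertheless have a common cluster point in a suitable compactification of $\R^n$, the astral space of \cite{DST}, see Theorem \ref{compara}. The proof is by induction on the dimension. We bring two level sets into contact and restrict everything to the common tangent hyperplane. Such a hyperplane is usually dense in the torus, so compactness could be lost at this step. The main geometric point, Theorem \ref{flat}, is that the contact can always be arranged so that this does not happen.

The results on $\la u_\la$ hold for every Hamiltonian that extends continuously to astral space. This class contains the polyhedral and the coercive Hamiltonians. It does not contain $|p'|-|p_n|$, where $p=(p',p_n)$ and $n\ge3$, and we leave open the case of general semialgebraic Hamiltonians.

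Section \ref{setting} contains the assumptions and the basic definitions. Section \ref{contact} deals with the contact of compact sets, and Section \ref{infinity} with the comparison principle. The critical function is studied in Section \ref{critical}. In Section \ref{asymptotic} we deduce the results on discounted equations and games, and in Section \ref{perturb} those on singular perturbations. Two appendices contain a covering lemma for convex functions and some standard viscosity arguments.

\section{Setting of the problem}\label{setting}

Throughout, $E$ is a finite dimensional Euclidean space, $\Lambda\subset E$ is a discrete subgroup of any rank, and $X=E/\Lambda$ carries the quotient distance $d$. Vectors of $E$ act on $X$ by translation. We write $|A|$ for the outer Lebesgue measure of a subset $A$ of $E$ or $X$, and $\dist(K,K')$ for the minimal distance between two compact sets.

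\begin{Definition}
We identify $p\in E$ with the function $e\mapsto e\cdot p$. The {\it astral space} $\A(E)$ is the closure of $E$ in $[-\infty,+\infty]^E$, with the product topology.
\end{Definition}

This space was introduced in \cite{DST}. We only need two facts, both immediate from the definition. First, $\A(E)$ is a compact Hausdorff space. Second, if $E'\subset E$ is a subspace, the restriction $\pi\mapsto\pi|_{E'}$ is a continuous map from $\A(E)$ to $\A(E')$ which extends the orthogonal projection. Limits in $\A(E)$ will be taken along nets.

We assume that the Hamiltonian $H:\T^n\times\R^n\to\R$
\begin{itemize}
\item[{\bf (H1)}] is continuous;
\item[{\bf (H2)}] extends to a continuous map $\T^n\times\A(\R^n)\to[-\infty,+\infty]$.
\end{itemize}
The extension is still denoted by $H$.

\begin{Remark}
The assumptions are preserved by finite maxima and minima. They hold for $\kappa(x)\,f\cdot p-\ell(x)$, with $f\in\R^n$ and $\kappa>0$, $\ell$ continuous, and therefore for \eqref{model}. They also hold for $G(x,Lp)$, where $L$ is a linear map and $G(x,q)$ is continuous and tends to $+\infty$, or to $-\infty$, uniformly in $x$ as $|q|\to\infty$.
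\end{Remark}

The truncation of $H$ at the levels $\pm M$ is a continuous real function on the compact space $\T^n\times\A(\R^n)$. Hence there is a modulus $\omega_M$ such that, for $a,b\in[-M,M]$,
\begin{equation}\label{modulus}
H(x,p)\le a\le b\le H(y,p)\quad\Longrightarrow\quad b-a\le\omega_M(d(x,y)).
\end{equation}

Upper semicontinuous (usc) functions take values in $[-\infty,+\infty)$, and lower semicontinuous (lsc) ones in $(-\infty,+\infty]$. If $u(x)$ is finite, $D^+u(x)$ (resp. $D^-u(x)$) is the set of the $D\varphi(x)$ with $\varphi$ of class $C^1$ and $u-\varphi$ having a local maximum (resp. minimum) at $x$. Besides \eqref{HJ} we consider, for $a\in\R$, the Eikonal equation
\begin{equation}\label{Eik}\tag{{\bf E$_a$}}
H(x,D\chi)=a\qquad\hbox{in $\T^n$.}
\end{equation}

\begin{Definition}
A {\it subsolution} of \eqref{Eik} is a usc function $\chi$ such that $H(x,p)\le a$ whenever $\chi(x)$ is finite and $p\in D^+\chi(x)$. A {\it supersolution} is an lsc function $\chi$ such that $H(x,p)\ge a$ whenever $\chi(x)$ is finite and $p\in D^-\chi(x)$. The same conventions apply to \eqref{HJ}.
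\end{Definition}

Since $\T^n$ is compact, subsolutions are bounded from above and supersolutions from below.

\begin{Proposition}\label{basic}\hfill
\begin{itemize}
\item[{\bf i)}] Every subsolution of \eqref{HJ} lies below every supersolution, and there is a unique continuous solution $u_\la$.
\item[{\bf ii)}] Let $u\in C(\T^n\times[0,+\infty))$ be a viscosity solution of $\partial_tu+H(x,Du)=0$. If $\chi$ is a subsolution of \eqref{Eik} and $u(\cdot,0)\ge\chi$, then $u(\cdot,t)\ge\chi-at$ for all $t$. The same holds for supersolutions, with reversed inequalities.
\end{itemize}
\end{Proposition}

See Appendix \ref{viscosity} for the proof.

\section{Flat contact of compact sets}\label{contact}

In this section $n=\dim E\ge1$, and no equation is involved.

\begin{Definition}\label{defflat}
A set $Y\subset X$ is {\it flat with respect to} $p\in E$ if every $y\in Y$ admits a $\delta>0$ such that
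\[y+\tau\in Y,\ \ |\tau|<\delta\quad\Longrightarrow\quad p\cdot\tau=0.\]
Two compact sets $K,K'\subset X$ have a {\it flat contact}, with unit normal $\nu$, if
\begin{itemize}
\item[{\bf i)}] $K\cap K'$ is nonempty and flat with respect to $\nu$;
\item[{\bf ii)}] there is a modulus $\omega$ such that $\nu\cdot\zeta\le|\zeta|\,\omega(|\zeta|)$ whenever $y\in K'$ and $y+\zeta\in K$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{flat}
Let $K,K'\subset X$ be nonempty, compact and disjoint. There is a compact set $S\subset E$, made of vectors of norm at most $2\dist(K,K')$, such that $K+S$ and $K'$ have a flat contact.
\end{Theorem}

Condition {\bf ii)} alone is easy to obtain, but it allows $K\cap K'$ to meet infinitely many parallel hyperplanes near a point. We will exclude this by a volume count.

Let $\Psi$ be a finite convex function on an open ball $Q\subset E$, and let $\eta>0$. For $\xi\in Q$ we set
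\[\Delta(\xi,s)=\Psi(\xi+s)+\Psi(\xi-s)-2\Psi(\xi),\]
\[M(\xi)=\{s\mid \xi\pm s\in Q,\ \Delta(\xi,s)<\eta\}.\]
The set $M(\xi)$ is an open convex symmetric neighborhood of $0$. It is a version for functions of the Macbeath regions of convex geometry, see \cite{ELR}. We say that $\xi,\xi'\in Q$ are {\it linked} if
\[\Psi(\xi)+\Psi(\xi')-2\Psi\Big(\frac{\xi+\xi'}2\Big)<\eta.\]

\begin{Lemma}\label{macbeath}
There is a set $B_\eta\subset Q$ with $|B_\eta|\le|Q|/4$ such that, for $\xi\in Q\setminus B_\eta$, all the points linked to $\xi$ belong to $\xi+C_nM(\xi)$. The constant $C_n$ depends only on $n$.
\end{Lemma}

The lemma is proved in Appendix \ref{covering}.

\begin{Proposition}\label{heights}
Let $w\in C(X)$, and let $K'\subset X$ be compact and nonempty. Set
\[\Psi(\xi)=\max_{y\in K'}w(y+\xi),\qquad Y_\xi=\{y\in K'\mid w(y+\xi)=\Psi(\xi)\}.\]
If $\Psi$ is convex on an open ball $Q$, then it has a differentiability point $\xi\in Q$ such that $Y_\xi$ is flat with respect to $D\Psi(\xi)$.
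\end{Proposition}

\begin{proof}
We shrink $Q$ so that, $\rho$ being its radius, the projection $E\to X$ is injective on balls of radius $2\rho$. Given $\eta>0$, we define the nonempty open sets
\[W(\xi)=Y_\xi+\tfrac12\,\xi+\tfrac14\,M(\xi)\subset X,\qquad\xi\in Q.\]
They all lie in a bounded set, whose measure $m_0$ does not depend on $\eta$.

We first claim that
\begin{equation}\label{cross}
W(\xi_1)\cap W(\xi_2)\ne\emptyset\quad\Longrightarrow\quad\hbox{$\xi_1$ and $\xi_2$ are linked.}
\end{equation}
This is a quantitative form of the noncrossing property of displacement interpolation \cite{McCann}. Assume that
\[y_1+\tfrac12\xi_1+\tfrac14s_1=y_2+\tfrac12\xi_2+\tfrac14s_2,\qquad y_i\in Y_{\xi_i},\ s_i\in M(\xi_i),\]
and set $m=(\xi_1+\xi_2)/2$, $\tau=(s_2-s_1)/4$. Then $y_1+\xi_1=y_2+m+\tau$ and $y_2+\xi_2=y_1+m-\tau$. Hence $\Psi(\xi_1)\le\Psi(m+\tau)$ and $\Psi(\xi_2)\le\Psi(m-\tau)$. Since
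\[m\pm\tau=\tfrac12m+\tfrac14(\xi_1\mp s_1)+\tfrac14(\xi_2\pm s_2),\]
convexity gives
\[\Psi(\xi_1)+\Psi(\xi_2)<\Psi(m)+\tfrac12\big(\Psi(\xi_1)+\Psi(\xi_2)\big)+\tfrac12\eta,\]
which is \eqref{cross}.

Suppose now that the statement is false, and fix an integer $N$. Let $A_\eta$ be the set of differentiability points $\xi\in Q$ for which there are $y\in X$ and vectors $\tau_1,\dots,\tau_N$, of norm less than $\rho$, with
\[y+\tau_i\in Y_\xi,\qquad|D\Psi(\xi)\cdot(\tau_i-\tau_j)|\ge\eta\quad\hbox{for $i\ne j$.}\]
If $Y_\xi$ is not flat with respect to $D\Psi(\xi)$, then for some $y\in Y_\xi$ the product $D\Psi(\xi)\cdot\tau$ takes infinitely many values on the small vectors $\tau$ with $y+\tau\in Y_\xi$. So the sets $A_\eta$ increase, as $\eta\to0$, to a set of full measure in $Q$. Outer Lebesgue measure is continuous along increasing sequences, and we can fix $\eta$ with $|A_\eta|\ge|Q|/2$.

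Take $\xi\in A_\eta$ and $\tau=\tau_i-\tau_j$, with $i\ne j$. Both $y+\tau_i$ and $y+\tau_j$ are in $Y_\xi$, so $\Psi(\xi\pm\tau)\ge\Psi(\xi)$. If $\xi\pm\tau\in Q$, then by convexity one of these two values exceeds $\Psi(\xi)$ by at least $|D\Psi(\xi)\cdot\tau|\ge\eta$. In every case $\tau\notin M(\xi)$. The $N$ sets $y+\tau_i+\frac12\xi+\frac14M(\xi)$ are therefore disjoint, and
\begin{equation}\label{big}
|W(\xi)|\ge N\,4^{-n}\,|M(\xi)|\qquad\hbox{for $\xi\in A_\eta$.}
\end{equation}

We finally select a maximal family of points $\xi_l\in A_\eta\setminus B_\eta$ with the $W(\xi_l)$ pairwise disjoint. It is at most countable. By maximality and \eqref{cross}, every point of $A_\eta\setminus B_\eta$ is linked to some $\xi_l$. By Lemma \ref{macbeath} and \eqref{big},
\[\frac{|Q|}4\le|A_\eta\setminus B_\eta|\le C_n^n\sum_l|M(\xi_l)|\le\frac{(4C_n)^n\,m_0}N.\]
This is impossible for $N$ large.
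\end{proof}

It remains to reduce Theorem \ref{flat} to the convex situation. We do this by flattening, one at a time, the directions in which convexity fails.

\begin{proof}[{\bf Proof of Theorem \ref{flat}}]
Let $d_0=\dist(K,K')$, and let $Q_0$ be the open ball of radius $d_0/2$ centered at $0$. The function
\[\Psi_0(\xi)=-\dist(K'+\xi,K)\]
is $1$--Lipschitz, and $-3d_0/2\le\Psi_0<0$ in $Q_0$.

We construct compact sets $Z_j\subset E\times\R$, open balls $Q_j$ and $j$--dimensional subspaces $L_j$ with the following two properties. First, $Q_j+\zeta\subset Q_0$ for all $(\zeta,\gamma)\in Z_j$. Second, the function
\[\Psi_j(\xi)=\max_{(\zeta,\gamma)\in Z_j}\{\Psi_0(\xi+\zeta)-\gamma\}\]
has in $Q_j$ a constant derivative along each vector of $L_j$. We start with $Z_0=\{(0,0)\}$, and stop as soon as $\Psi_j$ is convex on $Q_j$.

If $\Psi_j$ is not convex on $Q_j$, there are points $\xi_0\pm q\in Q_j$ with
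\[\Psi_j(\xi_0+q)+\Psi_j(\xi_0-q)<2\Psi_j(\xi_0).\]
Clearly $q\notin L_j$. We set $\beta=\frac12(\Psi_j(\xi_0+q)-\Psi_j(\xi_0-q))$ and
\[Z_{j+1}=Z_j+\{t\,(q,\beta)\mid|t|\le1\},\qquad L_{j+1}=L_j+\R q,\]
so that
\[\Psi_{j+1}(\xi)=\max_{|t|\le1}\{\Psi_j(\xi+tq)-t\beta\}.\]
For $\xi=\xi_0$, the values at $t=\pm1$ are strictly less than the value at $t=0$. We can therefore find a ball $Q_{j+1}$ centered at $\xi_0$ and $\theta>0$ such that $Q_{j+1}+tq\subset Q_j$ for $|t|\le1$, and all maximizers satisfy $|t|\le1-\theta$ when $\xi\in Q_{j+1}$. If $\xi$ and $\xi+sq$ are in $Q_{j+1}$ and $|s|\le\theta$, we can replace a maximizer $t$ by $t-s$ to get
\[\Psi_{j+1}(\xi+sq)\ge\Psi_{j+1}(\xi)+s\beta.\]
Exchanging the two points gives equality. The derivatives along $L_j$ are unchanged, so the two properties hold for $j+1$. The procedure stops at some $j\le n$, because $\Psi_n$ would be affine on $Q_n$. We drop the index of the last step.

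We have $\Psi(\xi)=\max_{y\in K'}w(y+\xi)$, where
\[w(x)=\max_{(\zeta,\gamma)\in Z}\{-d(x+\zeta,K)-\gamma\}.\]
Let $\xi\in Q$ be given by Proposition \ref{heights}, and let $p=D\Psi(\xi)$. From any point where it is negative, $\Psi_0$ grows at unit rate in some direction. The same is then true of $\Psi$ at $\xi$, so $p\ne0$. We set $\nu=-p/|p|$ and
\[S=\{s-\xi-\zeta\mid(\zeta,\gamma)\in Z,\ |s|\le-\Psi(\xi)-\gamma\}.\]
Here $|\xi+\zeta|\le d_0/2$ and $-\Psi(\xi)-\gamma\le-\Psi_0(\xi+\zeta)\le3d_0/2$, which gives the bound on $S$. By construction
\[K+S=\{x\mid w(x+\xi)\ge\Psi(\xi)\}.\]
Thus $(K+S)\cap K'=Y_\xi$, and this proves {\bf i)} of Definition \ref{defflat}. If $y\in K'$ and $y+\zeta\in K+S$, then
\[\Psi(\xi+\zeta)\ge w(y+\zeta+\xi)\ge\Psi(\xi),\]
and {\bf ii)} follows from the differentiability of $\Psi$ at $\xi$.
\end{proof}

\section{A comparison principle at infinity}\label{infinity}

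We consider usc functions $U_k$ and lsc functions $V_k$ on $X$, together with positive numbers $R_k\to+\infty$. We assume in the whole section that the sets $\{U_k\ge-R_k\}$ and $\{V_k\le R_k\}$ are contained in a fixed compact set.

\begin{Definition}
We define two compact subsets of $X\times\A(E)$ by
\begin{eqnarray*}
\J^+&=&\bigcap_m\ \overline{\bigcup_{k\ge m}\{(x,p)\mid U_k(x)>-R_k,\ p\in D^+U_k(x)\}},\\
\J^-&=&\bigcap_m\ \overline{\bigcup_{k\ge m}\{(x,p)\mid V_k(x)<R_k,\ p\in D^-V_k(x)\}}.
\end{eqnarray*}
\end{Definition}

\begin{Theorem}[Comparison Principle]\label{compara}
Assume that $U_k(x_k)\ge0\ge V_k(y_k)$ for two sequences $x_k$, $y_k$ converging to the same point. Then $\J^+\cap\J^-\ne\emptyset$.
\end{Theorem}

Passing to a subsequence can only shrink $\J^\pm$, and we will do so freely. We begin by locating the places where the $U_k$ are steep.

\begin{Definition}
A nonempty compact set $K$ is a {\it cliff} of $(U_k)$, with levels $-R_k\le a_k<b_k$, if $b_k-a_k\to+\infty$ and both $\{U_k\ge a_k\}$ and $\{U_k\ge b_k\}$ converge to $K$ in the Hausdorff distance. A cliff $K'$ of $(V_k)$, with levels $a'_k<b'_k\le R_k$, is defined in the same way through the sets $\{V_k\le a'_k\}$ and $\{V_k\le b'_k\}$.
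\end{Definition}

\begin{Lemma}\label{cliff}
Let $-R_k\le\alpha_k<\beta_k$, with $\beta_k-\alpha_k\to+\infty$ and $\{U_k\ge\beta_k\}\ne\emptyset$. Then a subsequence of $(U_k)$ has a cliff with levels in $[\alpha_k,\beta_k]$. The symmetric statement holds for $(V_k)$.
\end{Lemma}

\begin{proof}
Given $m$, cover the fixed compact set by $N$ sets of diameter at most $1/m$. Take $k$ large enough that $\beta_k-\alpha_k\ge mN$, and divide $[\alpha_k,\beta_k]$ into $N$ equal intervals. The family of the covering sets that meet $\{U_k\ge t\}$ is nonempty for $t\le\beta_k$, and shrinks as $t$ grows. It is therefore the same at the two endpoints $a_k<b_k$ of one of the intervals. Then $b_k-a_k\ge m$, and the two level sets are at Hausdorff distance at most $1/m$. We let $m\to\infty$ and use the compactness of the Hausdorff metric.
\end{proof}

The next result is the inductive step.

\begin{Proposition}\label{descent}
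Assume that Theorem \ref{compara} holds in dimension $\dim E-1$. If $K$ and $K'$ are disjoint cliffs of $(U_k)$ and $(V_k)$, there are $(x,\pi)\in\J^+$ and $(y,\pi)\in\J^-$ with $d(x,y)\le2\dist(K,K')$.
\end{Proposition}

\begin{proof}
Let $S$ be given by Theorem \ref{flat}. We replace $U_k$, $V_k$, $R_k$, $K$ by
\[\max_{s\in S}U_k(\cdot-s)-b_k,\qquad V_k-a'_k,\qquad\min\{b_k-a_k,\,b'_k-a'_k\},\qquad K+S.\]
A supergradient of the new $U_k$ at $x$ is a supergradient of the old one at $x-s$, for any maximizer $s$. So each element $(x,\pi)$ of the new $\J^+$ yields an element $(x-s,\pi)$ of the old one, with $s\in S$. The new $\J^-$ is contained in the old one. It is thus enough to prove that the new sets $\J^\pm$ intersect. We now have
\begin{equation}\label{levels}
\{U_k\ge0\},\ \{U_k\ge-R_k\}\to K,\qquad\{V_k\le0\},\ \{V_k\le R_k\}\to K',
\end{equation}
and $K$, $K'$ have a flat contact, with normal $\nu$.

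\smallskip
{\it Step 1: the tangent hyperplane.} Fix $y_0\in Y:=K\cap K'$, and set
\[E'=\nu^\perp,\qquad X'=E'/(\Lambda\cap E'),\qquad\iota(x')=y_0+x'.\]
The map $\iota:X'\to X$ is continuous and injective. By flatness and compactness, $Y$ is covered by finitely many sets $y+D$, with $D$ a ball of $E'$ centered at $0$. The preimage of such a set under $\iota$ is either empty or a ball of $X'$. Hence the closed set $\iota^{-1}(Y)$ is compact. We fix a compact neighborhood $\Omega$ of it in $X'$.

\smallskip
{\it Step 2: restriction.} For $\sigma\in(0,1)$, let $G\subset E$ be the closed ball with center $\sigma\nu$ and radius $\rho=\sigma+\sigma^2$. Its points satisfy
\begin{equation}\label{ball}
|\zeta|\le3\sigma,\qquad|\zeta|^2\le2\sigma\,\nu\cdot\zeta+3\sigma^3.
\end{equation}
We define on $G$
\[g(\zeta)=1+\log\frac{\rho^2-|\zeta-\sigma\nu|^2}{\rho^2-\sigma^2},\]
with $g=-\infty$ on $\partial G$. For $x'\in\Omega$ we set
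\[\hat U_k(x')=\max_{\zeta\in G}\{U_k(\iota(x')+\zeta)+g(\zeta)\},\]
\[\hat V_k(x')=\min_{\zeta\in G}\{V_k(\iota(x')-\zeta)-g(\zeta)\}.\]
Outside $\Omega$ we set $\hat U_k=-\infty$ and $\hat V_k=+\infty$. These functions are usc and lsc on $X'$, respectively. We also put $\hat R_k=R_k-\max g$.

Since $g(0)=1$ and $y_0\in K\cap K'$, we have $\hat U_k(0)\ge0\ge\hat V_k(0)$ for large $k$, by \eqref{levels}. The inductive assumption provides a point $(x',\pi')$ common to the sets $\hat\J^\pm$ associated with $\hat U_k$, $\hat V_k$, $\hat R_k$.

If $\hat U_k(z')>-\hat R_k$, any maximizer $\zeta$ is interior to $G$ and satisfies $U_k(\iota(z')+\zeta)>-R_k$. The symmetric fact holds for $\hat V_k$. By \eqref{levels}, $\iota(x')$ is then within $3\sigma$ of both $K$ and $K'$. The compact set $\iota(\partial\Omega)$ does not meet $K\cap K'$, so $x'$ is interior to $\Omega$ if $\sigma$ is small.

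\smallskip
{\it Step 3: lifting the gradients.} Let $z'$ be interior to $\Omega$, with $\hat U_k(z')>-\hat R_k$. Let $p'\in D^+\hat U_k(z')$, and let $\zeta$ be a maximizer. Then
\[p:=-Dg(\zeta)\in D^+U_k(\iota(z')+\zeta).\]
For small $h\in E'$ we have $\hat U_k(z'+h)\ge U_k(\iota(z')+\zeta)+g(\zeta-h)$, with equality at $h=0$. Therefore $p'$ is the orthogonal projection of $p$ on $E'$. In the same way, a subgradient of $\hat V_k$ at $z'$ is the projection of $-Dg(\zeta)\in D^-V_k(\iota(z')-\zeta)$, where $\zeta$ is a minimizer.

We apply this along nets converging to $(x',\pi')$, and extract convergent subnets in $G\times\A(E)$. We obtain two pairs $(\zeta^\pm,\pi^\pm)$ in the closure of the graph of $-Dg$ such that, with $x^\pm=\iota(x')\pm\zeta^\pm$,
\begin{equation}\label{lift}
(x^\pm,\pi^\pm)\in\J^\pm,\qquad x^+\in K,\quad x^-\in K',\qquad\pi^+|_{E'}=\pi^-|_{E'}.
\end{equation}

\smallskip
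{\it Step 4: the limit $\sigma\to0$.} We have $x^+=x^-+\zeta^++\zeta^-$. By \eqref{ball} and {\bf ii)} of Definition \ref{defflat},
\[|\zeta^+|^2+|\zeta^-|^2\le2\sigma\,\nu\cdot(\zeta^++\zeta^-)+6\sigma^3\le12\,\sigma^2\,\omega(6\sigma)+6\sigma^3,\]
so that $\zeta^\pm=o(\sigma)$. Now
\[-Dg(\zeta)=\frac{2(\zeta-\sigma\nu)}{\rho^2-|\zeta-\sigma\nu|^2},\]
and this vector has norm at least $1/(4\sigma)$ when $|\zeta|\le\sigma/2$. Given $\delta>0$, it follows that for $\sigma$ small both $\pi^+$ and $\pi^-$ lie in the closure of
\begin{equation}\label{cone}
\big\{p\in E\ \big|\ |p|\ge1/\delta,\ \big|\,p/|p|+\nu\,\big|\le\delta\big\}.
\end{equation}
We take a cluster point of $(x^+,\pi^+,x^-,\pi^-)$ as $\sigma\to0$, and keep the same notation for it. It satisfies \eqref{lift} and $x^+=x^-$. Moreover $\pi^\pm$ lie in the closure of \eqref{cone} for every $\delta$. Hence $\pi^+(e)$ and $\pi^-(e)$ both equal $-\infty$ if $e\cdot\nu>0$, and both equal $+\infty$ if $e\cdot\nu<0$. They also agree if $e\cdot\nu=0$, by \eqref{lift}. So $\pi^+=\pi^-$.
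\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{compara}}]
We use induction on $\dim E$. If $E=\{0\}$, both $\J^+$ and $\J^-$ consist of the only point of $X\times\A(E)$.

Let $\dim E\ge1$. Since $\J^\pm$ are compact, it suffices to find, for every $r>0$, elements
\begin{equation}\label{goal}
(x,\pi)\in\J^+,\quad(y,\pi)\in\J^-\qquad\hbox{with $d(x,y)\le8r$.}
\end{equation}
By Lemma \ref{cliff} we can assume that $(U_k)$ has a cliff $K$ with levels $a_k<b_k\le0$, and that $(V_k)$ has a cliff $K'$ with levels $0\le a'_k<b'_k$. Both cliffs contain the common limit of $x_k$ and $y_k$. We set
\[m_k(s)=\max\{U_k(x)\mid d(x,K')\le s\},\]
\[n_k(s)=\min\{V_k(y)\mid d(y,K)\le s\}.\]
For large $k$ we have $m_k(r)\ge0\ge n_k(r)$.

Suppose that $m_k(4r)-m_k(r)$ is unbounded. Lemma \ref{cliff} then gives a cliff $K_1$ of a subsequence of $(U_k)$, with levels in $[m_k(r)+1,\,m_k(4r)]$. It satisfies $r\le\dist(K_1,K')\le4r$, and \eqref{goal} follows from Proposition \ref{descent}. The case where $n_k(r)-n_k(4r)$ is unbounded is symmetric.

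We are left with the case where both differences are bounded by some $M$. Let $\phi(\zeta)=(9r^2-|\zeta|^2)^{-1}$. We maximize
\[\Phi_k=U_k(x)-V_k(y)-\phi(\zeta)\]
under the constraints
\[x=y+\zeta,\qquad|\zeta|<3r,\qquad U_k(x)\ge a_k,\qquad V_k(y)\le b'_k.\]
For large $k$, the level sets defining $K$ and $K'$ are within Hausdorff distance $r$ of their limits. Every admissible triple then satisfies $d(x,K')\le4r$ and $d(y,K)\le4r$, whence
\begin{equation}\label{upper}
U_k(x)\le m_k(r)+M,\qquad V_k(y)\ge n_k(r)-M.
\end{equation}
A point realizing $m_k(r)$ lies within $2r$ of a point where $V_k\le a'_k$. A point realizing $n_k(r)$ lies within $2r$ of a point where $U_k\ge b_k$. This gives two admissible triples. The maximum exists by semicontinuity, and with $C=1/(5r^2)$ we get
\begin{equation}\label{lower}
\max\Phi_k\ge m_k(r)-a'_k-C,\qquad\max\Phi_k\ge b_k-n_k(r)-C.
\end{equation}
By \eqref{upper} and \eqref{lower}, a maximizer $(x,y,\zeta)$ satisfies, for large $k$,
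\[V_k(y)\le a'_k+M+C<b'_k,\qquad U_k(x)\ge b_k-M-C>a_k.\]
If we move only $x$, or only $y$, by a small amount, then a violation of the constraint on $U_k$, or on $V_k$, can only lower $\Phi_k$. Consequently
\[D\phi(\zeta)\in D^+U_k(x)\cap D^-V_k(y).\]
A cluster point of $(x,y,D\phi(\zeta))$ in $X\times X\times\A(E)$, as $k\to\infty$, gives \eqref{goal}.
\end{proof}

\section{The critical function and its representation formulae}\label{critical}

We go back to a Hamiltonian on $\T^n\times\R^n$ satisfying {\bf (H1)}, {\bf (H2)}. For $x\in\T^n$ we define
\begin{eqnarray*}
c^+(x)&=&\inf\{a\mid\hbox{\eqref{Eik} has a subsolution finite at $x$}\},\\
c^-(x)&=&\sup\{a\mid\hbox{\eqref{Eik} has a supersolution finite at $x$}\}.
\end{eqnarray*}
If $\chi\le0$ is a subsolution of \eqref{Eik}, then $\chi-a/\la$ is a subsolution of \eqref{HJ}. By Proposition \ref{basic},
\begin{equation}\label{bound}
-\la\,u_\la(x)\le a-\la\,\chi(x).
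\end{equation}
The opposite inequality holds for supersolutions $\chi\ge0$. Letting $\la\to0$, and testing the definitions with constant functions, we find
\[\min H(\cdot,0)\le c^-\le c^+\le\max H(\cdot,0).\]

The next lemma shows that a lack of subsolutions produces supersolutions on deeper and deeper sublevel sets. The construction is a continuous analogue of the minimal initial credit in energy games, see \cite{energy}.

\begin{Lemma}\label{credit}
Assume that \eqref{Eik} has no subsolution finite at $x_0$. Then there are $R_k\to+\infty$ and lsc functions $V_k$ such that $V_k(x_0)\le0$ and
\[H(x,p)\ge a\qquad\hbox{whenever $V_k(x)<R_k$, $p\in D^-V_k(x)$.}\]
\end{Lemma}

\begin{proof}
Let $\mathcal S_k$ be the family of the usc functions $u:\T^n\to[-k,0]$ that satisfy the subsolution inequality for \eqref{Eik} at the points where $u>-k$. It contains the constant $-k$. Let $\chi_k=\sup\mathcal S_k$.

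We use the two standard steps of Perron's method, see \cite[Section 4]{CIL}. By the stability of subsolutions under suprema, the usc envelope of $\chi_k$ belongs to $\mathcal S_k$, so that $\chi_k\in\mathcal S_k$. Next, the lsc envelope $(\chi_k)_*$ satisfies the supersolution inequality wherever it is negative. Otherwise the bump construction would give an element of $\mathcal S_k$ exceeding $\chi_k$ somewhere.

Since $\max\{\chi_{k+1},-k\}\in\mathcal S_k$, the sequence $\chi_k$ decreases to a usc function $\chi$. Suppose that $\chi(x)$ is finite and that $\chi-\varphi$ has a strict local maximum at $x$. Then $\chi_k-\varphi$ has local maximizers $x_k\to x$ with $\chi_k(x_k)\to\chi(x)$, and in particular $\chi_k(x_k)>-k$ for large $k$. Hence $\chi$ is a subsolution of \eqref{Eik}.

The assumption forces $\chi(x_0)=-\infty$. We take $R_k=-\chi_k(x_0)$ and $V_k=(\chi_k)_*+R_k$.
\end{proof}

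\begin{Theorem}\label{duality}
The functions $c^+$ and $c^-$ coincide, and their common value $c$ is continuous. Moreover, for every $\eps>0$ there is a constant $C_\eps$ such that each $x\in\T^n$ admits
\begin{itemize}
\item[{\bf i)}] a subsolution $\chi\le0$ of $H=c(x)+\eps$ with $\chi(x)\ge-C_\eps$;
\item[{\bf ii)}] a supersolution $\chi\ge0$ of $H=c(x)-\eps$ with $\chi(x)\le C_\eps$.
\end{itemize}
\end{Theorem}

\begin{proof}
Suppose that $c^-(x_0)<a<b<c^+(x_0)$. Lemma \ref{credit} at the level $b$ gives functions $V_k$. We apply the same lemma to the Hamiltonian $-H(x,-p)$ at the level $-a$, and change signs. This gives usc functions $U_k$ with $U_k(x_0)\ge0$ and
\[H(x,p)\le a\qquad\hbox{whenever $U_k(x)>-R_k$, $p\in D^+U_k(x)$.}\]
We can use the same $R_k$ for $U_k$ and $V_k$, by taking the smaller of the two. By {\bf (H2)}, $H\le a$ on $\J^+$ and $H\ge b$ on $\J^-$. This contradicts Theorem \ref{compara}, so $c^+=c^-$.

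Let $\chi$ be a subsolution of \eqref{Eik}, and let $\delta>0$. By \eqref{modulus}, all sufficiently small translates of $\chi$ are subsolutions at the level $a+\delta$. Thus $c^+$ is usc. Likewise $c^-$ is lsc, and so $c$ is continuous.

Given $x_0$, take a subsolution $\chi\le0$ at the level $c(x_0)+\eps/2$ which is finite at $x_0$. Its translates give {\bf i)} for all $x$ near $x_0$, with the constant $-\chi(x_0)$. We conclude by compactness. Item {\bf ii)} is symmetric.
\end{proof}

\begin{Remark}\label{network}
Subsolutions can live on networks, and $c$ can be nonconstant even in the absence of resonances. Let $k_1=(0,0)$, $k_2=(1,0)$, $k_3=(0,1)$. Take a point $\xi$ interior to the triangle $k_1k_2k_3$, with $1,\xi_1,\xi_2$ rationally independent, and set $e_i=k_i-\xi$. The segments $[\xi,k_i]$ project to a network $\Gamma\subset\T^2$ with two vertices and three arcs. Consider
\[H(x,p)=\min_i|e_i\cdot p|+d(x,\Gamma).\]
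The first term vanishes at no nonzero integer vector.

Let $\chi$ be $0$ on $\Gamma$ and $-\infty$ elsewhere. Its supergradients are orthogonal to $e_i$ on the $i$--th arc. They vanish at the vertices, because the $e_i$ positively span the plane. So the translate of $\chi$ by a vector $h$ is a subsolution at the level $|h|$, and $c(x)\le d(x,\Gamma)$. On the other hand, the function equal to $0$ at $x$ and to $+\infty$ elsewhere is a supersolution at the level $d(x,\Gamma)$. Hence $c=d(\cdot,\Gamma)$.
\end{Remark}

\section{Asymptotics as $\la\to0$}\label{asymptotic}

\subsection{Convergence results}

\begin{Theorem}\label{limit}
Assume {\bf (H1)}, {\bf (H2)}. Then $-\la u_\la\to c$ uniformly in $\T^n$ as $\la\to0$. If $u\in C(\T^n\times[0,+\infty))$ solves $\partial_tu+H(x,Du)=0$, then $-u(\cdot,t)/t\to c$ uniformly as $t\to+\infty$.
\end{Theorem}

\begin{proof}
We insert the functions of Theorem \ref{duality} in \eqref{bound} and in its counterpart for supersolutions. This gives
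\[|\la u_\la+c|\le\eps+\la\,C_\eps.\]
We then use the same functions, shifted by $\mp\|u(\cdot,0)\|_\infty$, in Proposition \ref{basic} {\bf ii)}. This gives
\[|u(\cdot,t)+t\,c|\le\eps\,t+C_\eps+\|u(\cdot,0)\|_\infty.\]
Both assertions follow, since $\eps$ is arbitrary.
\end{proof}

\begin{Remark}
Assumption {\bf (H2)} cannot simply be removed. Let $n=1$ and $H=h(p)-\ell(x)$, with $\ell$ smooth and $\ell(x)=16x$ for $|x|\le1/4$. Let $h$ be smooth with $0\le h\le1$, and equal on $[10^j,3\cdot10^j]$ to a constant $h_j$ which is alternately $0$ and $1$. The function $w=\la u_\la$ solves $w+h(w'/\la)=\ell$, so $\ell-1\le w\le\ell$. For $\la=8\cdot10^{-j}$, the functions $\ell-h_j\pm16x^2$ are a supersolution and a subsolution in $(-1/4,1/4)$, and they enclose $w$ at the endpoints. Therefore $w(0)=-h_j$, and $\la u_\la(0)$ has no limit.
\end{Remark}

\subsection{Differential games}

Let $H$ be given by \eqref{model}. Two players choose measurable controls $i(t)\in\mathbf I$ and $j(t)\in\mathbf J$. The state moves according to $\dot x(t)=f_{i(t)j(t)}$, with $x(0)=x$. The first player maximizes, and the second minimizes,
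\[P_T=\int_0^T\ell_{i(t)j(t)}(x(t))\,dt.\]
A {\it strategy} of a player is a nonanticipating map from the opponent's controls to his own. We recall from \cite{ES} that, for $\varphi$ Lipschitz, the function
\begin{equation}\label{value}
u(x,T)=\sup_{\hbox{\scriptsize strategies}}\ \inf_{j(\cdot)}\ \{P_T+\varphi(x(T))\}
\end{equation}
is the viscosity solution of $\partial_tu+H(x,Du)=0$ with $u(\cdot,0)=\varphi$. This is proved there for Lipschitz payoffs, and extends to continuous ones by uniform approximation. Likewise $u_\la$ is the discounted value, see \cite{BC}. Theorem \ref{limit} thus says that the game has the limit value $-c(x)$.

The {\it Isaacs condition} is that $\min$ and $\max$ can be exchanged in \eqref{model}.

\begin{Theorem}\label{uniform}
For every $x\in\T^n$ and $\eps>0$, there are a strategy of the first player and a constant $C$ such that
\[P_T\ge-(c(x)+\eps)\,T-C\qquad\hbox{for all $T\ge0$ and all controls $j(\cdot)$.}\]
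Under the Isaacs condition, the second player has a strategy ensuring $P_T\le-(c(x)-\eps)\,T+C$ for all $T$ and all controls $i(\cdot)$. In that case the game has the uniform value $-c(x)$.
\end{Theorem}

\begin{proof}
The player follows an auxiliary trajectory, as in the control with guide of \cite{KS}. Let $a=c(x)+\eps/2$, and let $\chi\le0$ be a subsolution of \eqref{Eik} finite at $x$.

Take $\delta\in(0,1)$ and a point $y$ with $\chi(y)$ finite. We apply Proposition \ref{basic} {\bf ii)} to \eqref{value}, with the terminal payoff
\[\varphi(z)=\max_{y'}\{\chi(y')-N\,d(z,y')\}\ge\chi(z).\]
We find a strategy on $[0,1]$, starting from $y$, with the following property. For every control of the opponent there is a point $y'$ such that
\begin{equation}\label{block}
P_1+\chi(y')-N\,d(y(1),y')\ge\chi(y)-a-\delta,
\end{equation}
where $y(\cdot)$ is the resulting trajectory. In particular $\chi(y')$ is finite. Since $\chi\le0$ and $P_1$ is bounded, we can choose $N$, depending only on $y$ and $\delta$, so that \eqref{block} forces $d(y(1),y')\le\delta$.

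We start from $y=x$. At each integer time $m$ we restart the auxiliary trajectory from the point $y'$ just obtained, with $\delta$ replaced by $2^{-m}\delta$. This defines a strategy on $[0,+\infty)$. Summing \eqref{block}, we see that the auxiliary payoff up to time $m$ is at least $\chi(x)-am-2\delta$.

The velocities do not depend on the state, so the true trajectory stays within $2\delta$ of the auxiliary one. For $\delta$ small, the two running payoffs differ by at most $\eps/2$. This proves the first assertion. Under the Isaacs condition the same argument applies to the second player, with a supersolution in place of $\chi$.
\end{proof}

Since the velocities are arbitrary, periodicity can be relaxed.

\begin{Corollary}
Consider the game in $\R^n$, with payoffs $\ell_{ij}$ almost periodic in the sense of Bohr. The normalized discounted and finite horizon values converge uniformly in $\R^n$ to the same function $-c$, and the conclusions of Theorem \ref{uniform} hold.
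\end{Corollary}

\begin{proof}
Given $\delta>0$, the $\ell_{ij}$ are uniformly within $\delta$ of trigonometric polynomials. These can be written as $\tilde\ell_{ij}(Lx)$, with $\tilde\ell_{ij}\in C(\T^N)$ and a single linear map $L:\R^n\to\R^N$. Theorems \ref{limit} and \ref{uniform} apply to the game on $\T^N$ with velocities $Lf_{ij}$ and payoffs $\tilde\ell_{ij}$. For any pair of controls, the normalized payoffs of the two games, started at $x$ and $Lx$, differ by at most $\delta$. We conclude by letting $\delta\to0$.
\end{proof}

\section{Singular perturbations and homogenization}\label{perturb}

We add a slow variable $z\in\R^m$, and set
\[F(z,x,q,p)=-\min_{j\in\mathbf J}\max_{i\in\mathbf I}\{g_{ij}(z,x)\cdot q+f_{ij}\cdot p+\ell_{ij}(z,x)\}.\]
We consider in $\R^m\times\T^n\times(0,+\infty)$ the problem
\begin{equation}\label{SP}\tag{{\bf SP$_\eps$}}
\partial_tu+F\Big(z,x,D_zu,\frac{D_xu}\eps\Big)=0,\qquad u(z,x,0)=u_0(z),
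\end{equation}
with $g_{ij}$, $\ell_{ij}$, $u_0$ bounded and Lipschitz. By \cite{ES}, its solution $u^\eps$ is the value of the game with dynamics $\dot z=g_{ij}(z,x)$, $\dot x=f_{ij}/\eps$. The convergence theory of \cite{AB} requires the fast game to be ergodic. We do not need this, and the limit may depend on the fast variable.

\begin{Theorem}\label{singular}
The whole family $u^\eps$ converges locally uniformly in $\R^m\times\T^n\times[0,+\infty)$ as $\eps\to0$.
\end{Theorem}

\begin{proof}
Under the same controls, the fast components of two trajectories differ by a constant. By Gronwall's lemma, the $u^\eps$ are therefore equi--Lipschitz in $(z,x)$ on bounded time intervals. We also have $|u^\eps(z,x,t)-u_0(z)|\le Ct$ with $C$ independent of $\eps$, and by dynamic programming $u^\eps$ is $C$--Lipschitz in $t$. So it is enough to show that $u\le v$ whenever $u$ and $v$ are limits along sequences $\eps_k\to0$ and $\eps'_k\to0$.

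Suppose that $u>v$ at some point with $t<T$. We set
\[\psi(z,t)=\frac\delta{T-t}+\beta\sqrt{1+|z|^2},\]
with $\delta,\beta>0$ so small that $\mu:=\sup_{t<T}(u-\psi-v)>0$, and with
\[\theta:=\delta/T^2-\beta\max_{i,j}\|g_{ij}\|_\infty>0.\]
The maximizers of $u-\psi-v$ form a nonempty compact subset of $\{0<t<T\}$. Let $\Omega\subset\{0<t<T\}$ be a compact neighborhood of this set, and let $s_0>\max_\Omega|v|$.

We apply Theorem \ref{compara} on $X=\R^m\times\T^n\times\R\times\R$, with variables $(z,x,t,s)$. On $\Omega\times[-s_0,s_0]$ we define
\[U_k=\frac{u^{\eps_k}-\psi-\mu-s}{\eps_k},\qquad V_k=\frac{u^{\eps'_k}-s}{\eps'_k},\]
and elsewhere $U_k=-\infty$, $V_k=+\infty$. We take $R_k=(\eps_k+\eps'_k)^{-1/2}$. Over a maximizer of $u-\psi-v$, both $U_k$ and $V_k$ vanish at values of $s$ converging to the value of $v$. So the theorem applies, and gives an element $(z,x,t,s,\pi)$ of $\J^+\cap\J^-$. By the choice of $R_k$ it satisfies $v\le s\le u-\psi-\mu$. Hence $(z,x,t)$ is a maximizer, and $(z,x,t,s)$ is interior to $\Omega\times[-s_0,s_0]$.

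Near this point, the supergradients of $U_k$ have the form $(q,p,\tau,-1)/\eps_k$, with $(q,p,\tau)$ a supergradient of $u^{\eps_k}-\psi$. The vectors $(q,\tau)$ are bounded, and by \eqref{SP}
\[\tau+F(\cdot,\cdot,q,p/\eps_k)\le-\theta.\]
The function $F$ extends continuously to $\A(\R^n)$ in its last argument. Passing to the limit along a subnet, we find $(q^+,\tau^+)$ with
\begin{equation}\label{sub}
\tau^++F(z,x,q^+,\pi|_{\R^n})\le-\theta,
\end{equation}
where $\R^n$ is the factor corresponding to $x$. In the same way, the $V_k$ yield $(q^-,\tau^-)$ with
\begin{equation}\label{super}
\tau^-+F(z,x,q^-,\pi|_{\R^n})\ge0.
\end{equation}
For $e=(e',0,e'',\gamma)$, the value $\pi(e)$ is the limit of $(e'\cdot q+e''\tau-\gamma)/\eps_k$. It is $+\infty$ if $\gamma<e'\cdot q^++e''\tau^+$, and $-\infty$ if the opposite strict inequality holds. The same is true with $(q^-,\tau^-)$ in place of $(q^+,\tau^+)$. Therefore $(q^+,\tau^+)=(q^-,\tau^-)$, and \eqref{sub} contradicts \eqref{super}.
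\end{proof}

\begin{Corollary}\label{homog}
Let $m=n$, and let $w^\eps$ be the solution in $\R^n\times(0,+\infty)$ of
\[\partial_tw-\min_{j}\max_{i}\Big\{f_{ij}\cdot Dw+\ell_{ij}\Big(z,\frac z\eps\Big)\Big\}=0,\qquad w(\cdot,0)=u_0.\]
There is a continuous function $u(z,x,t)$, periodic in $x$, such that
\[w^\eps(z,t)-u(z,z/\eps,t)\longrightarrow0\qquad\hbox{locally uniformly.}\]
In particular $w^\eps$ converges in the sense of distributions to $\int_{\T^n}u(z,x,t)\,dx$.
\end{Corollary}

\begin{proof}
Take $g_{ij}=f_{ij}$ in \eqref{SP}. The two game representations show that $w^\eps(z,t)=u^\eps(z,z/\eps,t)$, and Theorem \ref{singular} applies.
\end{proof}

\begin{appendix}

\section{A covering lemma for convex functions}\label{covering}

The argument adapts the cap covering technique of \cite{ELR}.

\begin{proof}[{\bf Proof of Lemma \ref{macbeath}}]
We set $\Psi=+\infty$ outside $Q$. For $\xi\in Q$, let $f_\xi\ge0$ be the difference between $\Psi$ and a supporting affine function at $\xi$. Then $f_\xi<\eta$ on $\xi+M(\xi)$. The quantity $\Delta$ does not change if $\Psi$ is replaced by $f_\xi$, and $\Delta(\cdot,\theta s)\le\theta\Delta(\cdot,s)$ for $\theta\in[0,1]$.

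We claim that, if $\xi'=\xi+s$ with $s\in\frac12M(\xi)$, then
\begin{equation}\label{engulf}
\tfrac14M(\xi)\subset M(\xi')\subset3M(\xi),\qquad f_\xi<2\eta\quad\hbox{on $\xi'+M(\xi')$.}
\end{equation}
If $t\in\frac12M(\xi)$, then $\xi'\pm t\in\xi+M(\xi)$. So $\Delta(\xi',t)<2\eta$ and $t/2\in M(\xi')$, which is the first inclusion. Now let $t\in M(\xi')$. Since $f_\xi(\xi\pm s)<\eta/2$, we have
\[f_\xi(\xi'+t)+f_\xi(\xi'-t)<\eta+2f_\xi(\xi')<2\eta.\]
This gives the bound on $f_\xi$. The points $\xi\pm t/2$ are the midpoints of $\xi'\pm t$ and $\xi-s$. Hence $\Delta(\xi,t/2)<3\eta/2$ and $t/3\in M(\xi)$. The claim is proved.

Take a maximal family of points $\xi_l\in Q$ such that the sets $\xi_l+\frac1{26}M_l$ are disjoint, where $M_l=M(\xi_l)$. It is at most countable, and $\sum_l|M_l|\le26^n|Q|$. For any $m\in Q$, the set $m+\frac1{26}M(m)$ meets some $\xi_l+\frac1{26}M_l$. Applying \eqref{engulf} twice at a common point, we get $M(m)\subset12M_l$, and so $m\in\xi_l+\frac12M_l$. By \eqref{engulf} again,
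\begin{equation}\label{cap}
m+M(m)\subset T_l:=\{f_{\xi_l}<2\eta\}\cap(\xi_l+4M_l).
\end{equation}

The set $T_l$ is convex and contains $\xi_l+M_l$. For $\theta\in(0,1)$, the set $T'_l=\xi_l+(1-\theta)(T_l-\xi_l)$ therefore satisfies $T'_l+\theta M_l\subset T_l$. We define
\[B_\eta=\bigcup_l\,(T_l\setminus T'_l).\]
Then $|B_\eta|\le n\,\theta\,104^n|Q|$, and we fix $\theta=(4n\,104^n)^{-1}$.

Let $\xi\in Q\setminus B_\eta$ be linked to $\xi'$, and let $m$ be their midpoint. Both points belong to $m+M(m)$, hence to the same $T_l$ by \eqref{cap}. Thus $\xi\in T'_l$ and $\xi'-\xi\in8M_l$. With $s=\frac\theta8(\xi'-\xi)$ we get $\xi\pm s\in T_l$, so $\Delta(\xi,s)<4\eta$ and $s/4\in M(\xi)$. The lemma follows with $C_n=32/\theta$.
\end{proof}

\section{Basic material on viscosity solutions}\label{viscosity}

\begin{proof}[{\bf Proof of Proposition \ref{basic}}]
Let $u$, $v$ be a subsolution and a supersolution of \eqref{HJ}, and suppose that $\mu=\max(u-v)>0$. Let $(x,y)$ maximize $u(x)-v(y)-d(x,y)^2/\eps$. Then $u(x)-v(y)\ge\mu$. Since $u$ is bounded from above and $v$ from below, $u(x)$ and $v(y)$ stay bounded, and $d(x,y)\to0$, as $\eps\to0$. There is a common gradient $p$ with
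\[H(x,p)\le-\la u(x)\le-\la v(y)-\la\mu,\qquad-\la v(y)\le H(y,p).\]
This contradicts \eqref{modulus} for small $\eps$. Existence follows by Perron's method \cite{CIL}, with the constants $\pm\|H(\cdot,0)\|_\infty/\la$ as barriers.

Suppose next that the inequality in {\bf ii)} fails at some time less than $T$. For $\delta$ small, the function
\[\chi(x)-a\,t-\frac\delta{T-t}-u(y,t)-\frac{d(x,y)^2}\eps\]
has a maximum bounded from below by a positive constant independent of $\eps$. At a maximizer we have $d(x,y)\to0$ as $\eps\to0$. Moreover $t>0$ for small $\eps$, because $\chi\le u(\cdot,0)$. We obtain $p$ with $H(x,p)\le a$ and $H(y,p)\ge a+\delta/T^2$, again in contradiction with \eqref{modulus}. Supersolutions are treated symmetrically.
\end{proof}

\end{appendix}

\end{document}
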